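# Bergman kernels on collapsed Kähler manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider a positive line bundle over a complete Kähler manifold of dimension $n$ with bounded curvature, and make no assumption on the injectivity radius or on the shape of the ends. We prove a gap theorem for the supremum of the Bergman kernel of the $p$-th tensor power. It is $\mathcal O(p^n)$ if the injectivity radius is positive, and otherwise at least $c\,p^{n+1/2}$ for all large multiples $p$ of a fixed integer. The possible growth exponents are exactly $n$ and the elements of $[n+\frac12,+\infty]$. For polarized metrics with bounded derivatives of the curvature, we also obtain a uniform expansion of the kernel and a geometric formula for its growth exponent. When the ends are cusps, this gives the optimal bound $\mathcal O(p^{3n/2})$.

**Contents.** 1. Introduction. 2. Preliminaries. 3. Localization on local coverings. 4. Holomorphic sections in collapsed balls. 5. Maxima of sections and volumes of small balls. 6. Proofs of the main results. A. Proof of Lemma 2.2.

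## 1. Introduction

This paper is about the size of Bergman kernels on Kähler manifolds whose injectivity radius may be zero. On a compact manifold of dimension $n$, the Bergman kernel of the $p$-th power of a positive line bundle has size $p^n$. Auvray, Ma and Marinescu [AMM] found that on a Riemann surface with Poincaré cusps its supremum is $(p/2\pi)^{3/2}+\mathcal O(p)$. Their proof compares the kernel with an explicit model on the punctured disc. We show that this jump of the exponent does not depend on the model. In every dimension, any collapse with bounded curvature raises the exponent by at least $\frac12$.

The setting is as follows. Let $(M,\omega)$ be a connected complete Kähler manifold of dimension $n$, and $(L,h)$ a holomorphic line bundle with a smooth Hermitian metric of curvature $R^L$. We assume that for some $\Lambda\ge1$:

- $(\alpha)$ the sectional curvature of $\omega$ lies in $[-\Lambda,\Lambda]$;
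- $(\beta)$ $\Lambda^{-1}\omega\le iR^L\le\Lambda\omega$.

Let $H^0_{(2)}(M,L^p)$ be the space of holomorphic sections of $L^p$ that are square integrable for $h^p$ and $\omega^n/n!$. Its Bergman kernel function is
$$B_p(x)=\sup\big\{|s(x)|^2:\ s\in H^0_{(2)}(M,L^p),\ \|s\|\le1\big\}.$$
We write $V(x,r)$ for the volume of the ball $B(x,r)$, $\operatorname{inj}(x)$ for the injectivity radius at $x$, and $\operatorname{inj}(M)$ for its infimum. Our main result is the following alternative.

**Theorem 1.1.** *Assume $(\alpha)$ and $(\beta)$. There exist $m\in\mathbb N^*$ and $c>0$, depending only on $n$ and $\Lambda$, such that:*

*a) if $\operatorname{inj}(M)>0$, then $\sup_MB_p=\mathcal O(p^n)$;*

*b) if $\operatorname{inj}(M)=0$, then for all large multiples $p$ of $m$,*
$$\sup_MB_p\ \ge\ c\,p^{\,n+\frac12}.\tag{1.1}$$

*In particular, (1.1) holds whenever $M$ is non-compact and has finite volume.*

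No compactification of $M$ is assumed, and its topology may be infinite. Part b) follows from an effective statement, which also applies to degenerating families of compact manifolds. It says that an upper bound for a single Bergman kernel prevents collapse.

**Theorem 1.2.** *Assume $(\alpha)$ and $(\beta)$. There exist $m,p_0,C$, depending only on $n$ and $\Lambda$, with the following property. Let $p\ge p_0$ be a multiple of $m$, and suppose that $V(x_0,1)\ge C/p$ for some $x_0\in M$. Then*
$$\sup_MB_p\le C^{-1}p^{\,n+\frac12}\quad\Longrightarrow\quad V(x,1)\ge C^{-1}p^{-2n}\ \text{ for all }x\in M.$$

This goes in the direction opposite to the estimates of Donaldson and Sun [DS], in which non-collapsing is a hypothesis.

Define the growth exponent
$$\kappa=\limsup_{p\to\infty}\frac{\log\sup_MB_p}{\log p}.$$
Theorem 1.1 gives the only restriction on $\kappa$ besides $\kappa\ge n$.

**Corollary 1.3.** *The set of values taken by $\kappa$ in dimension $n$, under $(\alpha)$ and $(\beta)$, is $\{n\}\cup[n+\frac12,+\infty]$.*

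To compute $\kappa$ we use a stronger condition on the metric and its curvature tensor $\mathrm{Rm}$:

- $(\mathrm P)$ $iR^L=\omega$, and $|\nabla^k\mathrm{Rm}|\le\Lambda_k$ for every $k\in\mathbb N$.

For a geodesic loop $\gamma:[0,1]\to M$ based at $x$, put $Z_\gamma=\dot\gamma(0)$ and $\ell_\gamma=|Z_\gamma|$. Let $\operatorname{hol}(\gamma)\in S^1$ be the holonomy of the Chern connection of $L$ along $\gamma$. The constant loop is included. Constants in the next two theorems depend only on $n$, the $\Lambda_k$ and the order of the expansion.

**Theorem 1.4.** *Assume $(\mathrm P)$. There are $r_0,p_0>0$ such that for all $k\ge1$, $p\ge p_0$ and $x\in M$,*
$$\Big|B_p(x)-\Big(\frac p{2\pi}\Big)^n\sum_{\ell_\gamma\le r_0}\operatorname{hol}(\gamma)^p\,e^{-p\ell_\gamma^2/4}\sum_{j<k}p^{-j/2}J_j(x,\sqrt p\,Z_\gamma)\Big|\le\frac{C_k\,p^{-k/2}}{V(x,p^{-1/2})}.$$
*The outer sum runs over geodesic loops at $x$. The $J_j(x,\cdot)$ are the polynomials of the off-diagonal expansion (3.2) below, and $J_0=1$.*

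Given $\varepsilon>0$, we call $x$ a *Bohr–Sommerfeld point of level $p$* if
$$|\operatorname{hol}(\gamma)^p-1|\le\varepsilon\sqrt p\,\ell_\gamma\quad\text{for every geodesic loop }\gamma\text{ at }x.\tag{1.2}$$
Let $W_p\in[0,+\infty]$ be the supremum of $1/V(x,p^{-1/2})$ over these points.

**Theorem 1.5.** *Assume $(\mathrm P)$. There exist $\varepsilon,m,p_0,C$ such that for $p\ge p_0$,*
$$C^{-1}W_p\le\sup_MB_p\le C\,W_{mp}.$$
*Hence $\kappa=\limsup\log W_p/\log p$.*

Finally, we say that the ends of $M$ are *cusps* if there are a function $\rho\ge1$ on $M$ and a constant $\Lambda\ge1$ such that:

- $(\mathrm C)$ for every $x$ we have $\operatorname{inj}\ge1/(\Lambda\rho(x))$ on $B(x,1)$. If $\rho(x)\ge\Lambda$, then $x$ lies on a closed curve of length at most $\Lambda/\rho(x)$ whose holonomy is $e^{i\mu}$, with $\Lambda^{-1}\le\rho(x)|\mu|\le\Lambda$.

The surfaces of [AMM] satisfy $(\mathrm C)$, with $\rho=|\log|z|^2|$ near the punctures and the circles $|z|=\text{const}$. The condition passes to products, on taking the maximum of the functions $\rho$.

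**Theorem 1.6.** *Under $(\mathrm P)$ and $(\mathrm C)$ we have $\sup_MB_p=\mathcal O(p^{3n/2})$.*

Thus $n+\frac12\le\kappa\le\frac{3n}2$ when cusps are present. Both bounds are attained: by [AMM], the product of $d$ punctured surfaces with a compact manifold has $\kappa=n+\frac d2$.

Earlier results on such growth concern specific geometries. For cusp forms of Fuchsian groups, the bound $\mathcal O(p^{3/2})$ is due to Friedman, Jorgenson and Kramer [FJK]. Sun and Sun [SS] also studied punctured surfaces. The analysis was extended by Zhou [Zh] to complex hyperbolic cusps, and by J. Sun [S1] to Cheng–Yau metrics near a smooth divisor.

Theorem 1.4 is a local form of the Poincaré series formula. When a global covering has bounded geometry, that formula was proved in [MM2, LZ] for compact quotients and in [ILMM] for quotients of finite volume. J. Sun [S2, S3] obtained exact sums over geodesic loops for complex hyperbolic manifolds and abelian varieties. Our proof applies the localization method of Dai–Liu–Ma and Ma–Marinescu [DLM, MM1] to the local coverings of collapsing theory. The relation between holomorphic sections and Bohr–Sommerfeld sets is classical; see [BPU].

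The main difficulty in Theorem 1.1 is cancellation in the sum over loops, which is almost complete at most collapsed points. Tian's peak sections [T] exist where $\operatorname{inj}\gg p^{-1/2}$, and there they have the usual height $p^n$. We construct sections in balls where the injectivity radius is only a large multiple of $p^{-1}$. A loop of length $\ell$ without too much rotation contributes a term that oscillates in $x$ with frequency $p\ell$, so it can be removed by averaging. To handle the other loops we use Fukaya's nilpotency theorem and a power sum. The power sum is the source of the integer $m$.

Our results give orders of growth, and they do not recover the leading constant or the weighted remainder of [AMM]. We do not know whether one can take $m=1$ in Theorem 1.1, or replace $(\alpha)$ by a lower Ricci bound.

Section 2 collects the geometric and $L^2$ tools, and Section 3 localizes the kernel. Section 4 contains the construction of sections in collapsed balls. Section 5 supplies the upper bounds, and Section 6 deduces the theorems above. A smoothing lemma is proved in the Appendix.

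## 2. Preliminaries

A constant is called *uniform* if it depends only on $n$ and on the bounds in the hypotheses in force. Constants $c,C$, and those implied by $\asymp$ and $\mathcal O$, are uniform. We use freely the Bishop–Gromov inequality $V(x,tr)\le Ct^{2n}V(x,r)$, for $t\ge1$ and $tr$ bounded.

### 2.1. Local coverings

Assume $(\mathrm P)$. We recall standard facts from [BK], [CGT, §4] and [F, §3].

Fix $x\in M$. Let $\widetilde B(r)\subset T_xM$ be the ball of radius $r$, and pull back all structures by $\pi=\exp_x$. For a small uniform $r_0\le1/100$, the map $\pi$ is a local diffeomorphism on $\widetilde B(100r_0)$. On this ball the metric is close to the Euclidean one and has uniform $C^k$ bounds. The ball is convex, and its squared distance functions are uniformly convex.

A geodesic loop at $x$ of length at most $10r_0$ determines a holomorphic isometric embedding
$$\gamma:\widetilde B(50r_0)\to\widetilde B(100r_0),\qquad\pi\gamma=\pi,\qquad\gamma(0)=Z_\gamma .$$
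We use the same letter for the loop and for the map, and denote the finite set of these maps by $\Gamma$. Products and inverses belong to $\Gamma$ as long as they move $0$ by at most $10r_0$. An element $\gamma\neq1$ has no fixed point. Two points of $\widetilde B(5r_0)$ with the same image are related by a unique element of $\Gamma$.

Let $A_\gamma$ be the Levi-Civita holonomy of the loop, and set
$$\|\gamma\|=\ell_\gamma+|A_\gamma-I|.$$
An isometry depends smoothly on its 1-jet at any point. Therefore, on $\widetilde B(10r_0)$,
$$\|\gamma-\mathrm{id}\|_{C^k}\le C_k\|\gamma\|,\qquad\|\gamma\|\asymp|\gamma(w)-w|+|d\gamma(w)-I|\quad\text{for every }w.\tag{2.1}$$
We measure collapse by
$$\nu(x)=\min\Big(r_0,\ \min_{\gamma\ne1}\|\gamma\|\Big).$$
By (2.1),
$$\nu(x)\asymp\nu(y)\quad\text{if }d(x,y)\le r_0.\tag{2.2}$$

For $r\le r_0$ let $N(x,r)=\#\{\gamma:\ell_\gamma\le r\}$. Counting the points in the fibers of $\pi$ gives
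$$N(x,r)\,V(x,r)\asymp r^{2n}.\tag{2.3}$$
In particular $N(x,tr)\le Ct^{2n}N(x,r)$ for $t\ge1$ and $tr\le r_0$.

If $\gamma\ne1$, the powers $\gamma^j$ with $0\le j\le r/\ell_\gamma$ are distinct. Otherwise $\gamma$ would fix the center of mass of a finite orbit. Thus $N(x,r)\ge r/\ell_\gamma$, and
$$V(x,r)\le Cr^{2n-1}\nu(x),\qquad r\le r_0.\tag{2.4}$$

We shall also use the regularized distance
$$\widetilde d_x(y)=\int_{T_yM}d(x,\exp_yZ)\,\eta(Z)\,dZ,$$
where $\eta$ is a fixed smooth radial probability density supported in $\{|Z|<r_0\}$. It differs from $d(x,y)$ by less than $1$. A change of variables on the local coverings shows that its derivatives of positive order are uniformly bounded.

### 2.2. $L^2$ estimates

Assume $(\alpha)$ and $(\beta)$. Let $P_p$ be the orthogonal projection onto $H^0_{(2)}(M,L^p)$. For $p\ge p_0$, Hörmander's estimate gives the spectral gap
$$\|\sigma-P_p\sigma\|^2\le Cp^{-1}\|\overline\partial\sigma\|^2;\tag{2.5}$$
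see [MM1, §6.1]. A holomorphic section satisfies $\Delta|s|^2\le Cp|s|^2$, where $\Delta$ is the positive Laplacian. The mean value inequality under a lower Ricci bound therefore yields
$$B_p(x)\le C/V(x,p^{-1/2}).\tag{2.6}$$
The next lemma shows that (2.6) is sharp somewhere near the support of any almost holomorphic section.

**Lemma 2.1.** *There are uniform $T,p_0$ with the following property. Let $p\ge p_0$, and let $\sigma\ne0$ be a compactly supported Lipschitz section of $L^p$ with $\|\overline\partial\sigma\|\le\|\sigma\|$. Then some nonzero $s\in H^0_{(2)}(M,L^p)$ has at least half of its mass $\|s\|^2$ in a ball of radius $Tp^{-1/2}$ that meets $\operatorname{supp}\sigma$. This ball contains a point $x'$ with*
$$B_p(x')\ge c/V(x',p^{-1/2}).$$

*Proof.* — By volume doubling there are Lipschitz functions $\chi_i$, supported in balls of radius $Tp^{-1/2}$, such that $\sum\chi_i^2=1$ and $\sum|d\chi_i|^2\le Cp/T^2$. Then
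$$\sum_i\|\overline\partial(\chi_i\sigma)\|^2\le(2+2Cp/T^2)\sum_i\|\chi_i\sigma\|^2,$$
so the same inequality holds for one nonzero term $\chi_i\sigma$.

Choose $T$ large, and then $p_0$. By (2.5), the section $s=P_p(\chi_i\sigma)$ satisfies $\|s-\chi_i\sigma\|\le\frac1{10}\|\chi_i\sigma\|$. This proves the first assertion. For the second, choose $x'$ where $|s|^2$ is at least its mean over the ball, and use doubling. $\square$

The passage from $(\alpha)$, $(\beta)$ to $(\mathrm P)$ rests on the following lemma, proved in the Appendix.

**Lemma 2.2.** *Under $(\alpha)$ and $(\beta)$ there is a metric $h'$ on $L$ such that $|\log(h'/h)|\le C$, the form $\omega'=iR^{L,h'}$ satisfies $\omega'\asymp\omega$, and $(M,\omega',L,h')$ satisfies $(\mathrm P)$ with bounds depending only on $n$ and $\Lambda$.*

## 3. Localization on local coverings

Condition $(\mathrm P)$ is assumed in Sections 3, 4 and 5.

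### 3.1. The model kernel

By [WY, Theorem 9] and its proof, the local coverings carry holomorphic coordinates of uniform size, in which the metric has uniform $C^k$ bounds. After a linear change of coordinates, $\pi^*L$ has a holomorphic frame of squared norm $e^{-\varphi}$, with $\varphi=\frac12|z|^2+\mathcal O(|z|^3)$.

Cut off the remainder at a small uniform radius. This defines a polarized Kähler metric on $\mathbb C^n$ with uniformly bounded geometry, including a lower bound for the injectivity radius. After decreasing $r_0$, this model contains $\widetilde B(100r_0)$, together with its line bundle, as a geodesic ball.

Let $\widehat P_p(w,z)$ be the Bergman kernel of the model. We use two known estimates, whose constants depend only on the bounds for the geometry. The first is [MM2, Theorem 1]:
$$|\widehat P_p(w,z)|_{C^k}\le C_k\,p^{n+k/2}e^{-c\sqrt p\,d(w,z)}.\tag{3.1}$$
The second is the off-diagonal expansion of [DLM]; see [MM1, Theorem 4.2.1], and [KMM, §4] for bounded geometry. Identify the fibers at $z$ and $\exp_zZ$ by parallel transport along the geodesic. For $|Z|\le10r_0$,
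$$\widehat P_p(\exp_zZ,z)=\Big(\frac p{2\pi}\Big)^ne^{-p|Z|^2/4}\sum_{j<k}p^{-j/2}J_j(z,\sqrt pZ)+\mathcal O\big(p^{n-k/2}e^{-c\sqrt p|Z|}\big)+\mathcal O(p^{-\infty}).\tag{3.2}$$
Here $J_0=1$. Each $J_j(z,\cdot)$ is a polynomial whose coefficients are universal polynomials in the curvature and its derivatives at $z$. The Taylor series of the volume density has been absorbed in the $J_j$.

### 3.2. Comparison with the global kernel

**Proposition 3.1.** *Uniformly in $x\in M$,*
$$B_p(x)=\sum_{\ell_\gamma\le r_0}\widehat P_p(\gamma(0),0)+N(x,r_0)\,\mathcal O(p^{-\infty}),$$
*where the fibers at the points $\gamma(0)$ are identified with $L^p_x$ through $\pi$.*

*Proof.* — Let $F$ be an even Schwartz function with $F(0)=1$ and Fourier transform supported in $(-r_0,r_0)$. Let $\Box_p=\overline\partial^*\overline\partial$ and $D_p=(2\Box_p)^{1/2}$, and define $\widehat D_p$ in the same way on the model.

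Solutions of the wave equation lift by $\pi$ and propagate with speed at most one. Hence
$$F(D_p)(x,x)=\sum_{\ell_\gamma\le r_0}F(\widehat D_p)(\gamma(0),0).\tag{3.3}$$
By (2.5), the operator $R_p=F(D_p)-P_p$ satisfies $\|\Box_p^aR_p\Box_p^b\|=\mathcal O(p^{-\infty})$ for all $a,b\in\mathbb N$.

On $\widetilde B(r_0/2)$ the fibers of $\pi$ have at most $N(x,r_0)$ points. On this ball the principal part of $\Box_p$ is independent of $p$, and the other coefficients are polynomial in $p$. The interior elliptic estimate and the Sobolev inequality give
$$|\sigma(x)|\le Cp^C\,N(x,r_0)^{1/2}\sum_{a\le n}\|\Box_p^a\sigma\|.$$
Applying this in both variables, we get $R_p(x,x)=N(x,r_0)\,\mathcal O(p^{-\infty})$.

The same argument on the model shows that the kernel of $F(\widehat D_p)-\widehat P_p$ is $\mathcal O(p^{-\infty})$. Insert these two estimates in (3.3). $\square$

## 4. Holomorphic sections in collapsed balls

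The goal of this section is the following existence statement.

**Proposition 4.1.** *There are uniform $A,m,p_0$ with the following property. Let $p\ge p_0$ be a multiple of $m$, and let $p\,\nu(x)\ge A$. Then some nonzero $s\in H^0_{(2)}(M,L^p)$ has at least half of its mass in $B(x,1)$.*

### 4.1. Choice of a base point

We first move to a point where the rotation of a small isometry is controlled by its displacement.

**Lemma 4.2.** *There is a uniform $\theta\in(0,r_0)$ such that every ball $B(x,r_0)$ contains a point $y$ at which all geodesic loops satisfy*
$$\|\gamma\|\le\theta\quad\Longrightarrow\quad\ell_\gamma\ge\theta\|\gamma\|.\tag{4.1}$$

*Proof.* — Suppose that the assertion fails with $\theta=1/j$ for balls $B(x_j,r_0)\subset M_j$, where the $M_j$ have the same bounds $\Lambda_k$. Along a subsequence the metrics on the local coverings converge smoothly, and the sets $\Gamma_j$ converge to a closed local group $G$ of isometries.

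By Fukaya [F, §3], $G$ is a local Lie group with nilpotent Lie algebra $\mathfrak g$. We regard $\mathfrak g$ as the space of Killing fields whose local flows lie in $G$, and write $\mathfrak g(w)$ for the space of their values at $w$.

We claim that at some $w\in\widetilde B(r_0)$ no nonzero element of $\mathfrak g$ vanishes.

Suppose first that $X\in\mathfrak g$ vanishes at $w$. A Killing field is determined by its 1-jet at $w$, and $\operatorname{ad}X$ acts on these jets through the skew endomorphism $\nabla X(w)$. Thus $\operatorname{ad}X$ is both skew and nilpotent on $\mathfrak g$, so it is zero. It follows that $\nabla X(w)$ vanishes on $\mathfrak g(w)$.

Now work on the open set where $\dim\mathfrak g(w)$ is maximal. There the kernels of the evaluation maps form a smooth vector bundle. Let $w\mapsto X_w\in\mathfrak g$ be a local section of it. Differentiating $X_w(w)=0$ in a direction $v$ gives
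$$(\nabla_vX_w)(w)=-(\partial_vX_w)(w)\in\mathfrak g(w).$$
Hence the skew endomorphism $\nabla X_w(w)$ has square zero. It therefore vanishes, and $X_w=0$. This proves the claim.

Fix such a point $w$. The failure of (4.1) at $\pi_j(w)$ gives $\gamma_j\in\Gamma_j\smallsetminus\{1\}$ with
$$\|\gamma_j\|\to0,\qquad|\gamma_j(w)-w|=o(\|\gamma_j\|).$$
By (2.1), a subsequence of $(\gamma_j-\mathrm{id})/\|\gamma_j\|$ converges smoothly to a vector field $X\ne0$ with $X(w)=0$. For small $t$, the powers $\gamma_j^{\lfloor t/\|\gamma_j\|\rfloor}$ converge to the flow of $X$. Thus $X\in\mathfrak g$, a contradiction. $\square$

For the rest of this section the local covering is centered at $y$, and $\nu=\nu(y)\asymp\nu(x)$. Fix a uniform radius $r$, small compared with $\theta^2$, and put $U=\widetilde B(2r)$.

Call $\gamma$ *regular* if $\ell_\gamma\le4r$ and $\|\gamma\|\le\theta$. By (4.1), a regular element satisfies the much stronger bound
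$$\|\gamma\|\le\ell_\gamma/\theta\le4r/\theta.\tag{4.2}$$
Consequently a product of two regular elements has norm at most $Cr/\theta\le\theta$.

For $w,w'\in U$, write $w\sim w'$ if $w'=\gamma w$ with $\gamma$ regular. Any element that sends a point of $U$ into $U$ has $\ell_\gamma\le4r$. Hence $\sim$ is an equivalence relation.

If $\gamma w$ and $\gamma'w$ are inequivalent points of $U$, then $\|\gamma'\gamma^{-1}\|>\theta$. By (2.1), the 1-jets of $\gamma$ and $\gamma'$ at $w$ are then at distance at least $c\theta$. These jets lie in a bounded set. Therefore *each fiber of $\pi|_U$ consists of at most $m_0$ equivalence classes*, where $m_0$ is uniform.

By (4.1), the points $\gamma(0)$ with $\gamma$ regular are $\theta\nu$-separated. Thus
$$\ell_\gamma\ge\theta\nu\ \text{ for regular }\gamma\ne1,\qquad\#\{\gamma\text{ regular}:\ell_\gamma\le t\}\le C(1+t/\nu)^{2n}.\tag{4.3}$$
In particular the fibers of $\pi|_U$ have at most $C\nu^{-2n}$ points, and so
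$$V(x,1)\ge c\,\nu(x)^{2n}.\tag{4.4}$$

### 4.2. Oscillation of the holonomy

Let $\gamma$ be regular and $z\in U$. Put $Z_\gamma(z)=\exp_z^{-1}(\gamma z)$. The geodesic from $z$ to $\gamma z$ projects to a loop in $M$. Write its holonomy as $e^{i\mu_\gamma(z)}$, with $\mu_\gamma$ smooth and real on $U$.

**Lemma 4.3.** *For regular $\gamma\ne1$ we have on $U$*
$$|Z_\gamma|\ge\tfrac12\ell_\gamma,\qquad|d\mu_\gamma|\ge\tfrac12\ell_\gamma,\qquad\|Z_\gamma\|_{C^k}+\|d\mu_\gamma\|_{C^k}\le C_k\ell_\gamma .$$

*Proof.* — The $C^k$ bounds for $Z_\gamma$ follow from (2.1) and (4.2). They show that $Z_\gamma$ varies by at most $Cr\ell_\gamma/\theta$ on $U$.

Let $\xi(t)=\exp_z(tZ_\gamma(z))$. For $v\in T_zU$, let $Y$ be the Jacobi field along $\xi$ with $Y(0)=v$ and $Y(1)=d\gamma(v)$. Since $iR^L=\omega$, the variation of the holonomy is the area swept out by the loop:
$$d\mu_\gamma(v)=\pm\int_0^1\omega(\dot\xi,Y)\,dt=\pm\,\omega(Z_\gamma(z),v)+\mathcal O\big(\ell_\gamma\|\gamma\|\,|v|\big).$$
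The integral formula gives the $C^k$ bounds for $d\mu_\gamma$. Both lower bounds follow because $r/\theta$ is small. $\square$

Choose $\chi\in C_0^\infty(U)$ equal to $1$ on $\widetilde B(r)$. For $z\in\widetilde B(r/2)$ and $q\in\mathbb N^*$, define the partial Poincaré series
$$S_q(z)=\sum_{w\sim z}\chi(w)\widehat P_q(w,z)\ \in\ \operatorname{End}(L^q_{\pi(z)})=\mathbb C.$$

**Lemma 4.4.** *There are uniform $A_0,q_0\ge1$ such that, if $q\ge q_0$ and $q\nu\ge A_0$, then $|S_q(z)|\ge1$ for some $z\in\widetilde B(r/2)$.*

*Proof.* — By (4.3) there are $\mathcal O(q^{2n})$ regular elements. Apply (3.2) with $k=6n$. The terms with $\gamma z\notin\widetilde B(r)$ are $\mathcal O(q^{-\infty})$, so
$$S_q(z)=\Big(\frac q{2\pi}\Big)^n\sum_{\gamma\text{ regular}}e^{iq\mu_\gamma(z)}a_\gamma(z)+\mathcal O(1),$$
where
$$a_\gamma(z)=e^{-q|Z_\gamma(z)|^2/4}\sum_{j<6n}q^{-j/2}J_j\big(z,\sqrt qZ_\gamma(z)\big).$$
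The identity contributes $1+\mathcal O(q^{-1/2})$ to the sum.

For $\gamma\ne1$, Lemma 4.3 bounds each derivative of $a_\gamma$ by a polynomial in $\sqrt q\,\ell_\gamma$ times $e^{-q\ell_\gamma^2/16}$. So the $a_\gamma$ are bounded in every $C^k$ norm, uniformly in $q$ and $\gamma$.

Let $\chi_1\,dz$ be a fixed smooth probability measure supported in $\widetilde B(r/2)$. Integrate by parts $2n+1$ times with the phase $\mu_\gamma/\ell_\gamma$. By Lemma 4.3,
$$\Big|\int\chi_1\,e^{iq\mu_\gamma}a_\gamma\,dz\Big|\le C(q\ell_\gamma)^{-2n-1}.$$
By (4.3) and a dyadic decomposition, the sum of these bounds over the regular $\gamma\ne1$ is at most $C(q\nu)^{-2n-1}$. Hence
$$\int\chi_1S_q\,dz=\Big(\frac q{2\pi}\Big)^n\Big(1+\mathcal O(q^{-1/2})+\mathcal O\big((q\nu)^{-2n-1}\big)\Big),$$
which proves the lemma. $\square$

### 4.3. Descent to $M$

The other equivalence classes in the fiber of $z$ could cancel $S_q(z)$. They cannot cancel it in all power sums at once.

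*Proof of Proposition 4.1.* — Put $m=m_0!$ and $p=mq$. If $A$ and $p_0$ are large, Lemma 4.4 applies. Take the point $z$ it provides and a unit vector $e\in L^q_{\pi(z)}$, and set $f=\chi\,\widehat P_q(\cdot,z)e$. The kernel is holomorphic in its first variable, so (3.1) gives
$$|f|+|\nabla f|\le Cq^{n+1},\qquad|\overline\partial f|=\mathcal O(q^{-\infty}).$$

For $1\le k\le m_0$ define a section of $L^{kq}$ on $M$ by
$$\sigma_k(x')=\sum_{\mathcal C}\Big(\sum_{w\in\mathcal C}f(w)\Big)^{\otimes k},$$
where $\mathcal C$ runs over the equivalence classes in $\pi^{-1}(x')\cap U$. The element of $\Gamma$ that relates two local sheets of $\pi$ is locally constant, and $f$ has compact support in $U$. Hence $\sigma_k$ is smooth and supported in $B(y,2r)$.

By Newton's identities, the first $m_0$ power sums of $m_0$ complex numbers vanish only if all the numbers vanish. By compactness and homogeneity, if one of the numbers has modulus at least $1$, then one of these power sums has modulus at least $c(m_0)>0$. Lemma 4.4 thus gives $k\le m_0$ with $|\sigma_k(\pi(z))|\ge c$.

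Let $\sigma=\sigma_k^{\otimes m/k}$, a section of $L^p$. The fibers of $\pi|_U$ have $\mathcal O(p^{2n})$ points. So for a uniform $b$,
$$|\sigma(\pi(z))|\ge c,\qquad|\nabla\sigma|\le p^b,\qquad|\overline\partial\sigma|=\mathcal O(p^{-\infty}).$$
In particular $|\sigma|\ge c/2$ on $B(\pi(z),p^{-b-1})$. By (4.4) and Bishop–Gromov, this ball has volume at least $p^{-C}$. Therefore $\|\overline\partial\sigma\|\le\|\sigma\|$ for $p\ge p_0$, and Lemma 2.1 concludes the proof. $\square$

## 5. Maxima of sections and volumes of small balls

### 5.1. Holonomy at a maximum

**Proposition 5.1.** *Let $p\ge p_0$, $0\ne s\in H^0_{(2)}(M,L^p)$ and $x_0\in M$. There is $x\in M$ with $|s(x_0)|\le C|s(x)|$ such that, for closed curves $\gamma$ of length $\ell$ based at $x$,*
$$|\operatorname{hol}(\gamma)^p-1|\le C\sqrt p\,\ell.\tag{5.1}$$
*If $\gamma$ is a geodesic loop, then also*
$$|\operatorname{hol}(\gamma)^p-1|\le C\big((\sqrt p\,\ell)^3+\ell\big).\tag{5.2}$$

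*Proof.* — By (2.6) and Bishop–Gromov, $|s|^2e^{-C_1d(x_0,\cdot)}$ is bounded on $M$ for a uniform $C_1$. Hence $|s|e^{-C_1\widetilde d_{x_0}}$ attains its maximum at some point $x$. We have $|s(x_0)|\le C|s(x)|$, and $|s|\le C|s(x)|$ on $B(x,1)$.

Cauchy estimates at scale $p^{-1/2}$ on the local coverings give $|\nabla^js|\le C_jp^{j/2}|s(x)|$ on $B(x,\frac12)$. So $|s|\ge\frac12|s(x)|$ on a ball $B(x,c_0p^{-1/2})$, with $c_0$ uniform.

Both inequalities are trivial if $\sqrt p\,\ell\ge c_0/2$, so assume the contrary. Since $\nabla s=(\partial\log|s|^2)\,s$, we have
$$|\operatorname{hol}(\gamma)^p-1|\le C\ell\,\sup_\gamma\big|d\log|s|\big|.\tag{5.3}$$
This proves (5.1).

Now let $v=-\log|s|+C_1\widetilde d_{x_0}+\text{const}$, normalized by $v(x)=0$. On $B(x,c_0p^{-1/2})$ we have $v\ge0$ and $|\nabla^jv|\le Cp^{j/2}$ for $1\le j\le4$.

Along a geodesic loop at $x$, the function $v$ and its first derivative vanish at both endpoints. The bound on the fourth derivative then gives $v\le Cp^2\ell^4$ on the loop.

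Since $v\ge0$, $dv(x)=0$ and $|\nabla^2v|\le Cp$, Taylor's formula in the direction $-\nabla v$ gives $|dv|^2\le Cp\,v$ on the ball of half the radius. Hence $|d\log|s||\le C(p^{3/2}\ell^2+1)$ on the loop. Together with (5.3), this proves (5.2). $\square$

### 5.2. Short loops are isotropic

If the injectivity radius is at least $\iota$, the general Riemannian estimate is $N(x,r)\le C(r/\iota)^{2n}$. Below the scale $\sqrt\iota$, the polarization halves the exponent.

**Proposition 5.2.** *There is a uniform $c_1>0$ with the following property. If $\operatorname{inj}\ge\iota$ on $B(x,1)$, with $\iota\le1$, then*
$$V(x,r)\ge c\,r^n\iota^n\qquad\text{for }\iota\le r\le c_1\sqrt\iota .$$

*Proof.* — By (2.3) we must show that $N(x,r)\le C(r/\iota)^n$. Set
$$|\gamma|_r=\ell_\gamma/r+|d\gamma(0)-I|,\qquad\mathcal S=\{\gamma\in\Gamma:|\gamma|_r\le\delta\},$$
where $\delta>0$ is a small uniform constant.

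*Step 1: the elements of $\mathcal S$ commute.* We use the commutator argument from the proof of Bieberbach's theorem; see [BK]. By (2.1), the map $w\mapsto\gamma(rw)/r$ is within $C|\gamma|_r$ of the identity in $C^2$ on the ball of radius $10$. Hence, for $a,b\in\mathcal S$ and $\delta$ small,
$$|[a,b]|_r\le C|a|_r|b|_r\le\tfrac12\min(|a|_r,|b|_r).$$

Suppose that some commutator is nontrivial, and choose $\tau=[a,b]\ne1$ with $|\tau|_r$ minimal. Then $\tau\in\mathcal S$. By minimality, $\tau$ commutes with $a$ and $b$.

Let $k=\lfloor r_0/(10r)\rfloor$. Induction gives $a^kba^{-k}=\tau^kb$, and then $[a^k,b^j]=\tau^{kj}$ for $0\le j\le k$. All these products are defined, because they move $0$ by at most $10kr\le r_0$. It follows that $|\tau^j(0)|\le5kr$ for all $0\le j\le k^2$.

Let $w$ be the center of mass of the points $\tau^j(0)$, $0\le j<k^2$. Then $\tau w$ is the center of mass of the points with $1\le j\le k^2$. The two mean squared distance functions are uniformly convex, and their gradients differ by $\mathcal O(k^{-2})$. Thus
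$$0<d(w,\tau w)\le Cr^2\le Cc_1^2\,\iota.$$
For small $c_1$ this contradicts $\operatorname{inj}(\pi(w))\ge\iota$.

*Step 2: for $a,b\in\mathcal S$,*
$$|\omega_x(Z_a,Z_b)|\le C(\delta+r)\,\ell_a\ell_b.\tag{5.4}$$
We may assume $0<\ell_b\le\ell_a$. By Step 1, the geodesic quadrilateral with vertices $0,\ a(0),\ ab(0),\ b(0)$ projects to a path that runs through each of the loops $a$ and $b$ once in each direction. Its holonomy in the line bundle $L$ is therefore trivial.

By Stokes' formula, the integral of $\pi^*\omega$ over a disc spanning the quadrilateral lies in $2\pi\mathbb Z$. This integral is $\mathcal O(r^2)$, so it vanishes.

In normal coordinates $\pi^*\omega=\omega_x+\mathcal O(|w|^2)$, and the sides of the quadrilateral are within $\mathcal O(\ell_a^3)$ of straight segments. Hence
$$\tfrac12\,\omega_x\big(ab(0),Z_b-Z_a\big)=\mathcal O(\ell_a^4).$$
Now $ab(0)=a(Z_b)=Z_a+Z_b+\mathcal O(\delta\ell_b)$. Also $\ell_a^4\le r^3\ell_a\le r\ell_a\ell_b$, because $r^2\le\iota\le\ell_b$. This proves (5.4).

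*Step 3: counting.* A set of unit vectors on which $\omega_x$ vanishes pairwise lies in a Lagrangian subspace. Compactness in the Hausdorff topology and (5.4) therefore give the following for small $\delta$ and $c_1$. There is a Lagrangian subspace $E\subset T_xM$ such that every nonzero $Z_a$, $a\in\mathcal S$, makes an angle at most $1/10$ with $E$.

Partition $\{\gamma:\ell_\gamma\le r\}$ into a bounded number of sets, on each of which $(\gamma(0)/r,d\gamma(0))$ varies by at most $c\delta$. If $\gamma\ne\gamma'$ lie in the same set, then $a=\gamma^{-1}\gamma'\in\mathcal S$, and
$$\gamma'(0)-\gamma(0)=d\gamma(0)\big(Z_a+\mathcal O(\ell_a^2)\big),\qquad\ell_a\ge2\iota.$$
Fix $\gamma_0$ in the set, and project the points $d\gamma_0(0)^{-1}\gamma(0)$ orthogonally to $E$. The projections are $\iota$-separated and lie in an $n$-dimensional ball of radius $2r$. So the set has at most $C(r/\iota)^n$ elements. $\square$

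## 6. Proofs of the main results

*Proof of Theorem 1.2.* — Take $h'$ and $\omega'$ from Lemma 2.2, and let $H$ be a uniform bound for $|\log(h'/h)|$. In this proof, $\nu$, balls and distances refer to $\omega'$. By doubling, the functions $V(x,r)$ for $\omega$ and $\omega'$ are comparable when $r\le1$.

We first transfer Proposition 4.1 to $h$. Let $\vartheta:\mathbb R\to[0,1]$ be smooth, equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$. Given $x\in M$, set
$$\psi=(2H+1)\,\vartheta(\widetilde d_x/R),\qquad h''=h'e^{-\psi}.$$
For a large uniform $R\ge4$, the curvature form $\omega''=\omega'+i\partial\overline\partial\psi$ lies between $\frac12\omega'$ and $2\omega'$. The pair $(\omega'',h'')$ satisfies $(\mathrm P)$ with bounds independent of $x$. Moreover $\omega''=\omega'$ on $B(x,2)$. We choose one $r_0$ for all these metrics, so that $\nu(x)$ is the same for $\omega'$ and $\omega''$.

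Let $p\ge p_0$ be a multiple of $m$ with $p\nu(x)\ge A$. Proposition 4.1 gives a holomorphic section $s$ of norm one for $(\omega'',h'')$, with half of its mass in $B(x,1)$. For the original data $(\omega,h)$ this implies
$$\int_{B(x,1)}|s|^2\ge c\,e^{p(H+1)},\qquad\int_{M\smallsetminus B(x,2R+1)}|s|^2\le Ce^{pH}.$$
Cut $s$ off between the radii $2R+1$ and $2R+2$. The resulting section satisfies $\|\overline\partial\sigma\|^2\le Ce^{-p}\|\sigma\|^2$.

Lemma 2.1 now gives a point $x'$, at uniformly bounded distance from $x$, with $B_p(x')\ge c/V(x',p^{-1/2})$. By (2.2) and (2.4),
$$V(x',p^{-1/2})\le Cp^{-n+\frac12}\nu(x).$$
This volume is also at most $Cp^{-n}$. We have shown that
$$p\,\nu(x)\ge A\quad\Longrightarrow\quad\sup_MB_p\ge c\,\max\Big(p^n,\ \frac{p^{\,n-\frac12}}{\nu(x)}\Big).\tag{6.1}$$

By (2.4) and doubling, the assumption on $V(x_0,1)$ gives $p\nu(x_0)\ge A$, provided the constant in the theorem is large.

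Suppose that $p\nu<A$ somewhere on $M$. By connectedness and (2.2), there is a point $x$ with $A\le p\nu(x)\le CA$. Then (6.1) gives $\sup_MB_p\ge c\,p^{n+1/2}$, which is excluded if the constant in the theorem is large. Hence $\nu\ge A/p$ on all of $M$, and (4.4) gives the conclusion. $\square$

*Proof of Theorem 1.1.* — Under $(\alpha)$, we have $\operatorname{inj}(M)>0$ if and only if $\inf_xV(x,1)>0$ [CGT, §4]. In that case $V(x,p^{-1/2})\ge cp^{-n}\inf_yV(y,1)$, and (2.6) proves a).

If the infimum is zero, the conclusion of Theorem 1.2 fails for every $p$. Its assumption on $V(x_0,1)$ holds for large $p$. This proves b).

Finally, a complete non-compact manifold contains infinitely many disjoint unit balls. If its volume is finite, the infimum is therefore zero. $\square$

*Proof of Theorem 1.4.* — Put $N=N(x,p^{-1/2})$. By (2.3),
$$p^nN\asymp\frac1{V(x,p^{-1/2})},\qquad N(x,r_0)\le Cp^nN,\qquad\sum_{\ell_\gamma\le r_0}e^{-c\sqrt p\,\ell_\gamma}\le CN.\tag{6.2}$$
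Parallel transport in $\pi^*L^p$ from $0$ to $\gamma(0)$ acts on $L^p_x$ as multiplication by $\operatorname{hol}(\gamma)^p$. Insert (3.2) in Proposition 3.1, and sum the remainders with (6.2). $\square$

*Proof of Theorem 1.5.* — At a point satisfying (1.2), Theorem 1.4 with $k=1$ and (6.2) give
$$B_p(x)\ge\Big(\frac p{2\pi}\Big)^nN\,\big(e^{-1/4}-C\varepsilon-Cp^{-1/2}\big).$$
Fixing $\varepsilon$ small proves the lower bound.

For the upper bound, let $\|s\|=1$ and $x_0\in M$, and take $x$ from Proposition 5.1. For a geodesic loop at $x$, put $t=\sqrt{mp}\,\ell_\gamma$. By (5.2),
$$|\operatorname{hol}(\gamma)^{mp}-1|\le\min\Big(2,\ C\big(m^{-1/2}t^3+(m/p)^{1/2}\,t\big)\Big).$$
The right side is at most $\varepsilon t$ when $t\ge2/\varepsilon$. The same holds for $t\le2/\varepsilon$ if we choose $m$ large, and then $p_0$ large. So $x$ is a Bohr–Sommerfeld point of level $mp$. By (2.6),
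$$|s(x_0)|^2\le C/V(x,p^{-1/2})\le CW_{mp}.\qquad\square$$

*Proof of Theorem 1.6.* — Let $\|s\|=1$ and $x_0\in M$, and take $x$ from Proposition 5.1.

Suppose that $\rho(x)\ge\Lambda p$. The curve given by $(\mathrm C)$ then has $p|\mu|\le1$, so $|e^{ip\mu}-1|\ge cp/\rho(x)$. By (5.1), the same quantity is at most $C\sqrt p/\rho(x)$. This is impossible for large $p$.

Hence $\rho(x)<\Lambda p$, and $\operatorname{inj}\ge\iota:=1/(\Lambda^2p)$ on $B(x,1)$. Proposition 5.2 with $r=c_1\sqrt\iota$ gives $V(x,p^{-1/2})\ge cp^{-3n/2}$. By (2.6), $|s(x_0)|^2\le Cp^{3n/2}$. $\square$

*Proof of Corollary 1.3.* — By (6.1) we always have $\kappa\ge n$, and Theorem 1.1 excludes the interval $(n,n+\frac12)$.

It remains to realize the other values. Bergman kernel functions multiply under products. Taking products with $\mathbb P^{n-1}$, we may therefore assume $n=1$. The values $1$ and $\frac32$ are given by $\mathbb P^1$ and by [AMM].

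For $b>1$, consider $\mathbb R\times(\mathbb R/\mathbb Z)$ with the metric
$$dt^2+f(t)^2d\phi^2,\qquad f(t)=c_b(1+t^2)^{-b/2},$$
where $c_b$ is chosen so that the area is $2\pi$. Set $\mu(t)=\int_t^\infty f$, and give the trivial Hermitian bundle the connection $d+i\mu\,d\phi$. This defines a holomorphic line bundle satisfying $(\mathrm P)$.

The circle $t=\text{const}$ has length $f$ and holonomy $e^{-i\mu}$. With $a=b/(b-1)$ and $\mu_*=\min(\mu,2\pi-\mu)$, we have
$$f\asymp\mu_*^a,\qquad V(\cdot,p^{-1/2})\asymp p^{-1/2}\min(f,p^{-1/2}).$$
At the point given by Proposition 5.1, inequality (5.1) forces $\mu_*\ge1/p$ for large $p$. Thus $\sup B_p\le Cp^{a+1/2}$.

Conversely, take $x$ on the circle $\mu=2\pi/p$. Lift a short geodesic loop at $x$, of length $\ell$, to the universal covering. Together with an arc of the lifted circle it bounds an area $\mathcal O(\ell^3)$, because that circle has bounded geodesic curvature. Hence $|\operatorname{hol}^p-1|\le\min(2,Cp\ell^3)$, and (1.2) holds for large $p$.

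Theorem 1.5 now gives $\sup B_p\ge cp^{a+1/2}$. So $\kappa=a+\frac12$, and this takes every value in $(\frac32,\infty)$.

Finally take $f=(1+t^2)^{-1/2}$ and $\mu=-\int_0^tf$. For each large $p$, the circles with $p\mu\in2\pi\mathbb Z$ consist of Bohr–Sommerfeld points and have arbitrarily small length. Thus $\sup B_p=+\infty$, and $\kappa=+\infty$. $\square$

## A. Proof of Lemma 2.2

By Shi's theorem [Sh], the Kähler–Ricci flow starting at $\omega$ exists for a time depending only on $n$ and $\Lambda$. At a fixed positive time it gives a complete Kähler metric, uniformly equivalent to $\omega$, with uniform bounds for all derivatives of the curvature. After changing $\Lambda$, we may assume that $\omega$ has these bounds.

Let $\Theta=iR^L$. On forms, the Hodge Laplacian is $\Delta=\nabla^*\nabla+Q$ with $Q$ bounded. Its heat semigroup thus acts on bounded forms, with norm at most $e^{Ct}$. Put $\Theta_t=e^{-t\Delta}\Theta$. This is a real $(1,1)$-form, smooth up to $t=0$.

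The form $\Theta_t$ is closed. Indeed, take cutoff functions $\chi_j\to1$ with $\sup|d\chi_j|\to0$. Then
$$d\,e^{-t\Delta}(\chi_j\Theta)=e^{-t\Delta}(d\chi_j\wedge\Theta)\longrightarrow0.$$
The Kähler identities now give $\partial_t\Theta_t=2i\partial\overline\partial\operatorname{tr}_\omega\Theta_t$. Hence
$$\Theta_t=\Theta+i\partial\overline\partial u_t,\qquad u_t=2\int_0^t\operatorname{tr}_\omega\Theta_s\,ds,$$
and $|u_t|\le Ct$ for $t\le1$.

The semigroup $e^{-t\nabla^*\nabla}$ is an average of parallel transports, so it preserves the inequalities $(\beta)$. By Duhamel's formula, $\Theta_t=e^{-t\nabla^*\nabla}\Theta+\mathcal O(t)$. For a small uniform $t$ we get
$$(2\Lambda)^{-1}\omega\le\Theta_t\le2\Lambda\omega.$$
Interior parabolic estimates on the local coverings bound all covariant derivatives of $\Theta_t$ uniformly. The metric $h'=he^{-u_t}$, whose curvature form is $\omega'=\Theta_t$, has the required properties. $\square$

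## References

[AMM] H. Auvray, X. Ma, G. Marinescu, *Bergman kernels on punctured Riemann surfaces*, Math. Ann. 379 (2021); arXiv:1604.06337.

[BK] P. Buser, H. Karcher, *Gromov's almost flat manifolds*, Astérisque 81 (1981).

[BPU] D. Borthwick, T. Paul, A. Uribe, *Legendrian distributions with applications to relative Poincaré series*, Invent. Math. 122 (1995).

[CGT] J. Cheeger, M. Gromov, M. Taylor, *Finite propagation speed, kernel estimates for functions of the Laplace operator, and the geometry of complete Riemannian manifolds*, J. Differential Geom. 17 (1982).

[DLM] X. Dai, K. Liu, X. Ma, *On the asymptotic expansion of Bergman kernel*, J. Differential Geom. 72 (2006).

[DS] S. Donaldson, S. Sun, *Gromov–Hausdorff limits of Kähler manifolds and algebraic geometry*, Acta Math. 213 (2014).

[F] K. Fukaya, *A boundary of the set of the Riemannian manifolds with bounded curvatures and diameters*, J. Differential Geom. 28 (1988).

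[FJK] J. Friedman, J. Jorgenson, J. Kramer, *Uniform sup-norm bounds on average for cusp forms of higher weights*, Arbeitstagung Bonn 2013, Progr. Math. 319 (2016).

[ILMM] L. Ioos, W. Lu, X. Ma, G. Marinescu, *Bergman kernels and Poincaré series*, arXiv:2603.04842.

[KMM] Y. Kordyukov, X. Ma, G. Marinescu, *Generalized Bergman kernels on symplectic manifolds of bounded geometry*, Comm. Partial Differential Equations 44 (2019).

[LZ] Z. Lu, S. Zelditch, *Szegő kernels and Poincaré series*, J. Anal. Math. 130 (2016).

[MM1] X. Ma, G. Marinescu, *Holomorphic Morse inequalities and Bergman kernels*, Progr. Math. 254, Birkhäuser, 2007.

[MM2] X. Ma, G. Marinescu, *Exponential estimate for the asymptotics of Bergman kernels*, Math. Ann. 362 (2015).

[S1] J. Sun, *Bergman kernels of the Cheng–Yau metrics on quasi-projective manifolds*, arXiv:2407.07483.

[S2] J. Sun, *On the Bergman kernel of complex hyperbolic manifolds*, arXiv:2511.16240.

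[S3] J. Sun, *On the Bergman kernel of polarized abelian varieties*, arXiv:2511.19003.

[Sh] W.-X. Shi, *Ricci flow and the uniformization on complete noncompact Kähler manifolds*, J. Differential Geom. 45 (1997).

[SS] J. Sun, S. Sun, *Projective embedding of log Riemann surfaces and K-stability*, J. Geom. Anal. 31 (2021).

[T] G. Tian, *On a set of polarized Kähler metrics on algebraic manifolds*, J. Differential Geom. 32 (1990).

[WY] D. Wu, S.-T. Yau, *Invariant metrics on negatively pinched complete Kähler manifolds*, J. Amer. Math. Soc. 33 (2020); arXiv:1711.09475.

[Zh] S. Zhou, *Peak sections and Bergman kernels on Kähler manifolds with complex hyperbolic cusps*, arXiv:2211.04091.
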